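# The centers of Grauert tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a biholomorphism between Grauert tubes of less than maximal radius, over arbitrary complete Riemannian manifolds, is induced by a homothety, unless both manifolds are asymptotically hyperbolic along an open set of geodesics, with curvature determined by the radius. We also construct two manifolds of this exceptional kind that are not homothetic but have biholomorphic tubes.

## 1. Introduction

Let $M$ be a connected, complete, real analytic Riemannian manifold of dimension $m\ge2$, and write $T^rM=\{x\in TM:|x|<r\}$. A complex structure on $T^rM$ is adapted if for every unit speed geodesic $\gamma$ the leaf $t+is\mapsto s\dot\gamma(t)$ is holomorphic on the strip $|s|<r$. There is at most one such structure [GS, LSz1, Sz1]. With it, $T^rM$ is the Grauert tube of radius $r$ and center $M$. Let $R(M)$ be the supremum of the radii for which it exists. The differential of a homothety $M\to M'$ of ratio $r'/r$ is a biholomorphism $T^rM\to T^{r'}M'$. The uniqueness problem asks whether, for finite radii, there are any others. In other words, does the complex manifold determine its center and the metric?

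This paper solves the problem below the maximal radius, up to one geometric obstruction, and shows that the obstruction is real. Suppose $r<R(M)$ and $r'<R(M')$. Then *every biholomorphism $T^rM\to T^{r'}M'$ is induced by a homothety, unless $M$ converges to the hyperbolic space of curvature $-(\pi/4r)^2$ along an open set of geodesics, and likewise $M'$* (Theorem 7). No symmetry, curvature bound or injectivity radius bound is assumed. It follows that over any given $M$ all but countably many of these tubes determine their centers. On the other hand, *in every dimension $m\geq2$ there are complete manifolds that are not homothetic but have biholomorphic tubes of less than maximal radius* (Theorem 9). We do not classify the exceptional manifolds.

For closed manifolds, uniqueness was proved by Burns and Hind [BH] with symplectic topology, after [LSz1, Sz2, B]. For open manifolds it can fail, since the tube of radius $\pi/4$ over hyperbolic space is the ball [L2]. Kan and Ma [KM] and Kan [K1, K2] obtained rigidity theorems for locally symmetric, homogeneous and quasi-homogeneous centers, with exceptions coming from the ball; [K1] also considers the identity component of the automorphism group for general centers. Theorem 9 shows that, without symmetry, there are exceptions not covered by the ball. The restriction $r<R(M)$ cannot be dropped from Theorem 7: the maximal tube over complex hyperbolic space is a bounded symmetric domain [BHH].

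There are two new ingredients. The first is a convexity inequality for plurisubharmonic functions on fixed sets of antiholomorphic involutions (Theorem 4). By itself it gives a short proof of the Burns–Hind theorem. The second is that infinity in a tube is pluripolar (Theorem 3), which carries the inequality over to open manifolds. Its proof starts from the action of the affine semigroup on geodesics, as set up by Lempert and Szőke [LSz2].

## 2. The dual metric

We identify $M$ with the zero section and let $\varpi:TM\to M$ be the projection. Put $u(x)=|x|$, $v=u^2$ and $\sigma(x)=-x$. We abbreviate plurisubharmonic to psh. By [GS, LSz1], on a Grauert tube $\sigma$ is antiholomorphic, $u$ is psh, and $v$ is strictly psh. In the usual coordinates of $TM\cong T^*M$,
$$\operatorname{Re}(i\partial v)=\sum p_j\,dq_j,\qquad \omega:=i\partial\bar\partial v=\sum dq_j\wedge dp_j .$$
The first lemma is known, cf. [LSz1, Sz2].

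**Lemma 1.** *Let $r<\infty$. If $f:\{|\operatorname{Im}z|<r\}\to T^rM$ is holomorphic and $f(\mathbb R)\subset M$, then $|f'|\le1$ on $\mathbb R$. A biholomorphism $T^rM\to T^rM'$ that maps $M$ onto $M'$ is the differential of an isometry.*

*Proof.* The subharmonic function $u\circ f<r$ vanishes on $\mathbb R$. Hence $u(f(t+is))\le|s|$, and we let $s\to0$. Apply this to the images of the leaves under the biholomorphism and its inverse. It shows that the restriction to $M$ is an isometry $\iota$. The biholomorphism agrees with $d\iota$ on the real axis of each leaf, hence everywhere. ∎

For a symmetric bilinear form $H$ we write $H(\xi)=H(\xi,\xi)$. The matrix function $\phi$ in the next proof comes from [LSz1]; for the related continuation of the volume form see [AB].

**Lemma 2.** *Let $r<R(M)$. The dual metric of $M$ extends to a holomorphic section $H$ of $S^2T^{1,0}$ over $T^rM$. There is a constant $C_0$ such that for every smooth $b:M\to\mathbb R$ with $|db|\le1$ and every $\lambda\in\mathbb R$,*
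$$|d(b\circ\varpi)|_\omega\le C_0,\qquad \operatorname{Re}H\big(\lambda\,\partial v+\partial(b\circ\varpi)\big)\le C_0-\lambda^2v\qquad\text{on }T^rM .$$
*Moreover, $T^rM$ has a complete Kähler metric.*

*Proof.* Fix $R$ with $r<R<R(M)$. For $z=t+is$, consider the map $e_z(\gamma)=s\dot\gamma(t)$ on the manifold of geodesics. It depends holomorphically on $z$, and $e_z^*\omega=s\omega$ by [LSz2, (2)].

Let $\gamma$ have unit speed. Take Jacobi fields $\alpha_j,\beta_j$ along $\gamma$ with $\alpha_j'(0)=\beta_j(0)=0$, such that the vectors $\alpha_j(0)=\beta'_j(0)$ form an orthonormal basis ending with $\dot\gamma(0)$. Their images $\alpha_j(z),\beta_j(z)$ under $e_{z*}$ are holomorphic vector fields along the leaf $f(z)=e_z(\gamma)$. For $0<s<R$ the $\beta_j(z)$ span a Lagrangian subspace, so they form a complex basis. Write
$$\alpha_j(z)=-\sum_k\phi_{jk}(z)\beta_k(z).$$
For small real $z\neq0$, the Wronskian identities for Jacobi fields show that $\phi$ is symmetric, that $\phi(z)=-I/z+O(z)$, and that the dual metric is
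$$H=\sum\phi'_{jk}(z)\,\beta_j(z)\otimes\beta_k(z). \tag{1}$$
The relation $\omega(\alpha_j(z),\beta_k(z))=s\delta_{jk}$ shows that the Gram matrix of the $\beta_j(z)$ is $s(\operatorname{Im}\phi)^{-1}$. In particular $\operatorname{Im}\phi>0$.

Formula (1) continues the dual metric along every leaf. This defines a smooth tensor $H$, which near $M$ is the holomorphic extension of the dual metric. The components of $H\circ e_z$ in a holomorphic chart depend holomorphically on $z$. So do their derivatives in the directions $\alpha_j+\sum\phi_{jk}(z)\beta_k$, which $e_{z*}$ takes to a basis of $T^{0,1}$. These derivatives vanish for small $z$, hence for all $z$. Thus $H$ is holomorphic.

Let $c\in\mathbb R^m$ be a unit vector and $0<s<r$. The Schwarz lemma on the disc of radius $\min(s,R-s)$ about $z$ gives
$$|c^T\phi'c|\le C\,c^T(\operatorname{Im}\phi)c/s .$$
Hence $|H|_\omega$ is bounded on $T^rM$. By the maximum principle, $c^T(\operatorname{Im}\phi)c$ dominates $-\frac{\pi}{2R}\operatorname{Im}\coth\frac{\pi z}{2R}$. Hence $s\operatorname{Im}\phi(is)\ge I/C$. At $f(is)$ the Hamiltonian vector field of $b\circ\varpi$ is, up to sign, the vertical lift of $\nabla b$, and $\beta_j(is)$ is the vertical lift of $s\beta_j'(0)$. Therefore
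$$|d(b\circ\varpi)|^2_\omega=\langle(s\operatorname{Im}\phi(is))^{-1}\nabla b,\nabla b\rangle\le C.$$

Next, $\partial v(\beta_j(z))=0$ and $\phi_{jm}=0$ for $j<m$, while $\beta_m(z)=zf'(z)$ and $\phi_{mm}=-1/z$. Since $\partial v(f')=-is$, we obtain for every covector $\xi$
$$H(i\partial v,\xi)=s\,\xi(f'(z)). \tag{2}$$
So $H(\partial v)=-v$, and $H(\partial v,\partial(b\circ\varpi))=-is\,db(\dot\gamma)/2$ is purely imaginary. This proves the second estimate. The first estimate implies that $\omega-i\partial\bar\partial\log(r^2-v)$ is complete. ∎

## 3. Infinity is pluripolar

**Theorem 3.** *Let $r<R(M)$, $o\in M$ and $\epsilon>0$. There are a compact $K\subset M$ and a bounded continuous psh function $\psi\le0$ on $T^rM$ such that $\psi(o)>-\epsilon$, and $\psi\le-1$ outside $\varpi^{-1}K$.*

Lemma 2 controls only first derivatives, so we cannot simply write $\psi$ down. Instead we take an envelope and evaluate $H$ on its nearly extremal discs. These behave like the stationary discs of [L1].

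*Proof.* Fix $r<r_1<r_2<R(M)$. Put $X=T^{r_2}M$, and take $C_0$ from Lemma 2 for this tube. Given $A>0$, completeness provides $b\in C_c^\infty(M)$ with $0\le b\le A=b(o)$ and $|db|\le1$.

Let $\operatorname{mx}$ be a regularized maximum on $\mathbb R^2$. It is smooth and convex, has partial derivatives in $[0,1]$, satisfies $\max\le\operatorname{mx}\le\max+1$, and equals $\max$ where its arguments differ by at least $1$. For $\lambda\ge1$ put
$$B_\lambda=\lambda v+\operatorname{mx}\Big(b\circ\varpi,\ (A+1)\frac{v-r^2}{r_1^2-r^2}\Big).$$
Lemma 2, applied pointwise, gives
$$\operatorname{Re}H(\partial B_\lambda)\le C_0-\lambda^2v. \tag{3}$$

Let $\Psi_\lambda$ be the largest psh minorant of $B_\lambda$ on $X$. It is $\sigma$-invariant. Replacing $b$ by $0$ yields a nonnegative psh minorant, which equals $B_\lambda$ outside a compact set independent of $\lambda$. Let $U\Subset X$ be a connected neighborhood of that set. By gluing with this minorant, $\Psi_\lambda|_U$ is also the largest psh minorant of $B_\lambda|_U$. The Poletsky–Rosay theorem [Ro], valid on every complex manifold, therefore gives
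$$\Psi_\lambda(x)=\inf\Big\{\int B_\lambda\circ f:\ f:\bar\Delta\to U\text{ holomorphic},\ f(0)=x\Big\},\qquad x\in U. \tag{4}$$
Here $\Delta$ is the unit disc, and integrals are averages over $\partial\Delta$. We shall prove that every minimizing sequence $f_n$ for $x=o$ has a subsequence with
$$\limsup\int v\circ f_n\le C_0/\lambda^2. \tag{5}$$
Until then we omit the subscript $\lambda$. Constants $C$ may depend on $U$ and $B$, but not on the disc.

*Deforming discs.* Let $Y\to X$ be the bundle of nonzero elements of $\Lambda^mT^{1,0}X$. The manifold $X$ has a complete Kähler metric and a strictly psh function. So the $L^2$ existence theorem for $(m,1)$-forms [D], with the usual logarithmic weights, yields holomorphic $m$-forms on $X$ with any prescribed $1$-jet at a given point. Regarded as functions on $Y$, these forms provide local coordinates everywhere.

The manifold $Y$ also has a nowhere vanishing holomorphic volume form, the differential of the tautological $m$-form. Contraction with it identifies vector fields with $m$-forms, such as products of differentials of global functions. Hence global holomorphic vector fields span the tangent spaces of $Y$.

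Lift a disc $f:\bar\Delta\to U$ to a holomorphic disc $\tilde f$ in $Y$ with $|\tilde f|_\omega=1$ on $\partial\Delta$. The Ricci form of $\omega$ is bounded on $U$, so $Cv\circ f\pm\log|\tilde f|_\omega$ are subharmonic. Consequently all these lifts lie in one compact set $\tilde U\subset Y$.

Choose holomorphic vector fields $V_1,\dots,V_l$ on $Y$ whose projections $W_j$ span $T^{1,0}X$ at each point of $\tilde U$. For $y$ near $\tilde U$ and small $c\in\mathbb C^l$, flow $y$ along $\sum c_jV_j$ for unit time and project to $X$. Call the result $S(y,c)$.

Let $g=(g_j)$ be a small tuple in the disc algebra, and put $a_j=\partial B(W_j)\circ\tilde f$. The sub-mean value inequality on the disc $S(\tilde f,g)$ gives
$$\Psi\big(S(\tilde f(0),g(0))\big)\le\int B\circ f+2\operatorname{Re}\sum_j\int a_jg_j+C\|g\|_\infty^2. \tag{6}$$
The $a_j$ are uniformly bounded, and the maps $S(y,\cdot)$ are uniformly submersive. Taking constant $g$ in (6) and using (4), we see that $\Psi$ is locally Lipschitz.

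*Proof of (5).* Let $\int B\circ f_n\le\Psi(o)+\eta_n$ with $\eta_n\downarrow0$. In (6) take $g(0)=0$ and $\|g\|_\infty=\sqrt{\eta_n}$. It follows that
$$\Big|\int a_jg\Big|\le C\sqrt{\eta_n}\,\|g\|_\infty$$
for all $g$ in the disc algebra that vanish at $0$. By duality and the F. and M. Riesz theorem, the $L^1$ distance from $a_j$ to the Hardy space tends to $0$ as $n\to\infty$. The Riesz projection is of weak type $(1,1)$ and is bounded on $L^4$. Hence the negative frequency part of $a_j$ tends to $0$ in $L^2$.

For $I\subset\{1,\dots,l\}$ with $|I|=m$, write $\bigwedge_{j\in I}W_j(y)=d_I(y)\,y$. By Cramer's rule, $d_I^2H$ is a combination of the $W_j\otimes W_k$ with coefficients holomorphic on $Y$. The $d_I$ have no common zero on $\tilde U$. Apply Carleson's corona theorem with bounds [G] to the functions $d_I^2\circ\tilde f_n$. It gives
$$H\circ f_n=\sum c_{jk}\,(W_j\otimes W_k)\circ\tilde f_n ,$$
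with $c_{jk}$ holomorphic on $\Delta$ and bounded independently of $n$. Therefore
$$\int H(\partial B)\circ f_n=\sum\int c_{jk}a_ja_k=\sum c_{jk}(0)\int a_j\int a_k+o(1). \tag{7}$$

Pass to a subsequence along which $\tilde f_n(0)\to y$, $\int a_j\to a_j^*$, and the $c_{jk}(0)$ converge. By (6),
$$\Psi(S(y,c))\le\Psi(o)+2\operatorname{Re}\sum a_j^*c_j+C|c|^2 .$$
Restricting to the submanifold $\{c:S(y,c)=o\}$ shows that $a_j^*=\xi(W_j(y))$ for a covector $\xi$ at $o$. In coordinates centered at $o$ in which $\sigma$ is conjugation, we then have
$$\Psi(z)\le\Psi(o)+2\operatorname{Re}\xi(z)+C|z|^2 .$$
By symmetry the same holds with $\bar\xi$ in place of $\xi$. Together,
$$\Psi(z)-\Psi(o)\le2\operatorname{Re}\xi\cdot\operatorname{Re}z-2|\operatorname{Im}\xi\cdot\operatorname{Im}z|+C|z|^2 .$$
Averaging over small spheres forces $\operatorname{Im}\xi=0$. So (7) converges to $H(\xi)\ge0$, and (5) follows from (3).

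*Conclusion.* By (4), $\lambda\mapsto\Psi_\lambda(o)$ is concave. By (5), its right derivative is at most $C_0/\lambda^2$. For large $\lambda$ the function $B_\lambda$ is itself psh, so that $\Psi_\lambda(o)\ge A$. Integrating, we get $\Psi_1(o)\ge A-C_0$.

On $T^rM$ we have $0\le\Psi_1\le r^2+1+b\circ\varpi$. Since $C_0$ is independent of $A$, for large $A$ we may take $\psi=(\Psi_1-A-r^2-1)/A$ and $K=\operatorname{supp}b$. ∎

## 4. Antiholomorphic involutions

**Theorem 4.** *Let $X=T^rM$ with $r<\infty$, and suppose that $r<R(M)$ or that $M$ is closed. Let $\tau$ be an antiholomorphic involution of $X$ with nonempty fixed set $F$, such that $\varpi|_F$ is proper. Then every bounded continuous psh function $w$ on $X$ satisfies*
$$2\sup_Fw\le\sup_Mw+\sup_{\tau M}w .$$

*Proof.* Passing to $w+w\circ\tau$, it suffices to prove $\sup_Fw\le\sup_Mw$ for $\tau$-invariant $w$. We may assume $0\le w\le1$. Suppose to the contrary that $\sup_Mw<c<\sup_Fw$.

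Take $\psi_n$ from Theorem 3 with $\epsilon=2^{-n}$. If $M$ is closed, take $\psi_n=0$ and $K=M$ instead. The sum $\sum\psi_n$ is psh and not identically $-\infty$. Locally $F$ is $\mathbb R^m\subset\mathbb C^m$, so the sum is finite on a dense subset of $F$. Hence for some $n$ the function $w+\psi_n+\psi_n\circ\tau$ still exceeds $c$ somewhere on $F$.

Add a small multiple of $v+v\circ\tau$, smooth by Richberg's theorem [Ri], and symmetrize. We obtain a smooth, $\tau$-invariant, strictly psh function $w_1$, a compact $K\subset M$, and $\delta>0$, with
$$w_1<c-3\delta\ \text{ on } M\cup(X\setminus\varpi^{-1}K),\qquad \sup_Fw_1>c .$$
The supremum is attained at a point $q$, because $\varpi|_F$ is proper. After adding a small invariant bump function, $q$ is the unique maximum point of $w_1|_F$ and is nondegenerate. By invariance, $q$ is a critical point of $w_1$ on $X$. The Hessian is negative definite on $T_qF$, hence positive definite on $iT_qF$. So $q$ has index $m$.

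Let $K'$ be a compact smooth domain with $K$ in its interior, whose boundary is transverse to $\varpi|_F$. Put $Z=\varpi^{-1}K'$ and $\Gamma=F\cap Z$. On $Z$ define
$$\varphi=\delta\operatorname{mx}\Big(\frac{w_1}\delta,\ \frac{c-2\delta}\delta+\frac v{r^2}\Big)+\kappa(v).$$
Here $\kappa\ge0$ is smooth, convex and increasing on $[0,r^2)$, vanishes near $v(\Gamma)$, and tends to infinity at $r^2$. Then $\varphi$ is a strictly psh exhaustion of $Z$ with the following properties:

- it equals $w_1$ near $q$, and $q$ is its unique maximum point on $\Gamma$;
- near $\partial Z$ it is a function of $v$ with positive derivative;
- it is less than $c$ on $K'$ and on $\{sx:x\in\partial\Gamma,\ 0\le s\le1\}$.

Write $Z_a=\{\varphi\le a\}$, and use homology mod $2$. By the third property, the homotopy $x\mapsto sx$ shows that $[\Gamma]=0$ in $H_m(Z,Z_c)$.

By the second property, above level $c$ the radial vector field is gradient-like near $\partial Z$, and it is tangent to $\partial Z$. So the boundary makes no contribution to Morse theory. Perturb $\varphi$ slightly, away from $q$ and $\partial Z$, to make it a Morse function above that level. Its critical points have index at most $m$, as in [AF].

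Let $a_-<\varphi(q)<a_+$ be regular values close to $\varphi(q)$. Then $H_{m+1}(Z,Z_{a_+})=0$. So $[\Gamma]$ vanishes already in $H_m(Z_{a_+},Z_c)$, and hence in $H_m(Z_{a_+},Z_{a_-})$. But in the last group it is the class of the descending disc at $q$, which is nonzero. ∎

## 5. Funnels

Let $\mathbb H_k$ be the $m$-dimensional hyperbolic space of curvature $-k^2$. We write $(M,q_j)\to\mathbb H_k$ if there are smooth embeddings into $M$ of concentric balls exhausting $\mathbb H_k$, sending the center to $q_j$, such that the pulled back metrics converge locally uniformly to the hyperbolic metric.

**Definition 5.** $M$ has a *funnel of curvature $-k^2$* if there is a nonempty open set of unit speed geodesics $\gamma$ such that $(M,\gamma(t_j))\to\mathbb H_k$ whenever $t_j\to+\infty$.

The next lemma is of Wong–Rosay type.

**Lemma 6.** *Let $r<\infty$ and $r'<R(M')$, and let $\Phi:T^rM\to T^{r'}M'$ be biholomorphic. If the projection of $\Phi(M)$ to $M'$ is not proper, then $M$ has a funnel of curvature $-(\pi/4r)^2$.*

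*Proof.* Rescale $M$ so that $r=\pi/4$, and use $\Phi$ to identify $T^rM$ with $X=T^{r'}M'$. Inside a larger tube over $M'$, the domain $X$ has strictly pseudoconvex boundary, with defining function $\delta=r'^2-v'$. By hypothesis $M$ accumulates at a point of $\partial X$. Let $q_j\in M$ be any sequence converging to a point $p\in\partial X$.

*Localization* (cf. [Si]). Let $D$ be a connected complex manifold, and let $f_j:D\to X$ be holomorphic with $f_j(a)\to p$ for some $a\in D$. We claim that $f_j\to p$ locally uniformly.

Take a smooth function $\chi$ that equals $|z|^2$ in coordinates at $p$, is positive elsewhere, and is constant outside a compact set. For small $\epsilon$ and large $A$, both $-\delta-\epsilon\chi$ and $\chi e^{Av'}$ are psh. The first is negative and its value at $f_j(a)$ tends to $0$, so $\chi\circ f_j\to0$ in $L^1_{\rm loc}$. The sub-mean value inequality for the second makes the convergence locally uniform.

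*Scaling.* At the boundary point nearest to $q_j$, choose coordinates in which
$$\delta=\operatorname{Re}\zeta_1-|\zeta'|^2+O(|\zeta_1||\zeta|+|\zeta|^3).$$
Divide $\zeta_1$ by $\delta(q_j)$ and $\zeta'$ by $\delta(q_j)^{1/2}$, and apply the Cayley transform. This is Pinchuk's scaling [P]. It gives holomorphic embeddings $F_j$ of a fixed one-sided neighborhood of $p$ into $\mathbb C^m$, with $F_j(q_j)=0$. With $\mathbb B$ the unit ball, they have the following properties.

(i) Each compact subset of $\mathbb B$ eventually lies in the range of $F_j$. On that subset, $F_j^{-1}$ stays within coordinate distance $O(\delta(q_j)^{1/2})$ of $q_j$, and for a unit vector $e$,
$$\frac{\delta\circ F_j^{-1}(z)}{\delta(q_j)}\to\frac{1-|z|^2}{|1-\langle z,e\rangle|^2}.$$

(ii) If $f_j:D\to X$ are holomorphic and $F_jf_j(a)$ converges in $\mathbb B$ for some $a$, then a subsequence of $F_j\circ f_j$ converges to a map $D\to\mathbb B$. By localization, these compositions are eventually defined on any compact set.

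So along a subsequence $F_j\sigma F_j^{-1}$ converges to an antiholomorphic involution of $\mathbb B$ fixing $0$. After a unitary change of coordinates this involution is conjugation. The local inverses $G_j$ of $\frac12(F_j+\overline{F_j\circ\sigma})$ are then embeddings of balls exhausting $\mathbb B$, and
$$G_j(0)=q_j,\qquad G_j(\bar z)=\sigma G_j(z),\qquad F_j\circ G_j\to\operatorname{id}.$$
In particular $G_j$ maps real points into $M$.

The Kobayashi metric of $\mathbb B$ restricts on $\mathbb B\cap\mathbb R^m$ to the metric $g_\infty$ of $\mathbb H_1$, and $\mathbb B=T^{\pi/4}\mathbb H_1$. Let $g$ be the metric of $M$. Apply Lemma 1 to $G_j(\rho f)$, where $f$ is a leaf of $\mathbb B$ and $\rho<1$. This gives $\limsup G_j^*g\le g_\infty$. Conversely, (ii) applies to the leaves of $T^{\pi/4}M$ through points $G_j(x_j)$ with $x_j$ convergent in $\mathbb B\cap\mathbb R^m$. The Schwarz lemma for their limits gives $\liminf G_j^*g\ge g_\infty$. Both estimates are locally uniform, and the argument applies to every subsequence. Hence $(M,q_j)\to\mathbb H_1$.

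*Geodesics.* Let $\gamma_j$ be unit speed geodesics with $\gamma_j(0)=q_j$. By the equality case of the Schwarz lemma, their scaled leaves subconverge to $z\mapsto(\tanh z)a$, with $a$ a real unit vector. By (i),
$$\big(\delta(\gamma_j(t))/\delta(q_j)\big)^{-1/2}\to|\cosh t-\langle a,e\rangle\sinh t| .$$
For a unit speed geodesic $\gamma$ put $y(t)=\delta(\gamma(t))^{-1/2}$. Since $2\cosh1>3$, there are a neighborhood $U$ of $p$ and a constant $C$ such that $\gamma(0)\in U$ implies
$$y(1)+y(-1)>3y(0),\qquad |\gamma(t)-\gamma(0)|\le C/y(0)\quad(|t|\le1),$$
with distance measured in coordinates.

Consider the geodesics that start very close to $p$ and satisfy $y(1)>\frac32y(0)$. They form an open set, which is nonempty because we may reverse time. By induction $y(n+1)>\frac32y(n)$, and the points $\gamma(n)$ remain in $U$. So $\gamma(t)$ converges to a point of $\partial X$ as $t\to+\infty$. The previous step now shows that these geodesics form a funnel. ∎

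## 6. Uniqueness of the center

**Theorem 7.** *Let $M,M'$ be connected, complete, real analytic Riemannian manifolds of dimension at least $2$, and let $r<R(M)$, $r'<R(M')$. Suppose a biholomorphism $T^rM\to T^{r'}M'$ is not the differential of a homothety. Then $M$ has a funnel of curvature $-(\pi/4r)^2$, and $M'$ has one of curvature $-(\pi/4r')^2$.*

As in [BH], the proof uses the group generated by two involutions.

*Proof.* By symmetry, it suffices to assume that $M$ has no such funnel and to produce a homothety. Put $X=T^rM$.

First we show that every automorphism $\Theta$ of $X$ preserves $M$. Define
$$M_0=M,\qquad M_1=\Theta M,\qquad M_{k+1}=\sigma_kM_{k-1}=\sigma_k\sigma_{k-1}M_{k-1},$$
where $\sigma_k$ is the antiholomorphic involution that fixes $M_k$. Each $M_k$ is the image of $M$ under an automorphism. So $X$ is a tube over each $M_k$, isomorphic to the given tube. By Lemma 6, the projection of $M_k$ to $M_{k-1}$ is proper.

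Put $a_k=\sup_{M_k}u$. Theorem 4, applied in the tube over $M_{k-1}$, gives
$$2a_k\le a_{k-1}+a_{k+1}.$$
As $a_0=0$, it follows that $ka_1\le a_k\le r$ for all $k$. Hence $a_1=0$, that is, $\Theta M=M$.

Now rescale $M'$ so that $r'=r$, and use the given biholomorphism to identify $T^rM'$ with $X$. Let $\sigma'$ be the involution that fixes $M'$. By the first step $\sigma'M=\sigma'\sigma M=M$. So $\sigma'\sigma\sigma'$ fixes $M$ pointwise, and equals $\sigma$. Thus $\sigma$ and $\sigma'$ commute, and $\sigma\sigma'$ preserves $M'$. By Lemma 1, $\sigma\sigma'=d\iota$ for an isometry $\iota$ of $M'$. Therefore
$$M=\{x\in T^rM':d\iota(x)=-x\}.$$
If this set contained a nonzero vector, it would contain a segment in a fiber that reaches the boundary. That contradicts Lemma 6. So $M=M'$, and Lemma 1 finishes the proof. ∎

If $M$ is closed, compactness replaces Lemma 6, and Theorem 3 is not used. The argument then works for all finite radii and recovers the theorem of [BH].

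**Corollary 8.** *For all but countably many $r<R(M)$, every biholomorphism from $T^rM$ to a tube of less than maximal radius is induced by a homothety; in particular $\operatorname{Aut}T^rM=\operatorname{Isom}M$. There are no exceptional radii if $M$ has finite volume, or has nonnegative Ricci curvature, or is compact modulo its isometry group and is not a hyperbolic space.*

*Proof.* Funnels of different curvatures give disjoint open subsets of the unit tangent bundle, so only countably many curvatures occur. A manifold with a funnel contains arbitrarily large, almost hyperbolic balls. This excludes finite volume. By Bishop's inequality it also excludes nonnegative Ricci curvature. In the cocompact case every pointed limit of $M$ is isometric to $M$. ∎

In the family of adapted structures $P(s)$ of [LSz2], the geodesics of speed less than $1$ form a complex manifold biholomorphic to $T^{|\operatorname{Im}s|}M$. Among complete manifolds, only Euclidean space has a self-homothety that is not an isometry. So if $M$ is not Euclidean and has no funnels, then two members of the family with $0<\operatorname{Im}s<R(M)$ are biholomorphic exactly when their values of $\operatorname{Im}s$ agree.

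## 7. Tubes with two centers

**Theorem 9.** *For every $m\ge2$ there are complete, negatively curved, real analytic manifolds $M,M'$, diffeomorphic to $\mathbb R^m$ and with $R(M),R(M')>\pi/4$, such that:*

*(a) $T^{\pi/4}M$ and $T^{\pi/4}M'$ are biholomorphic, but $M$ and $M'$ are not homothetic.*

*There is also a manifold $M$ with the same properties such that:*

*(b) $T^{\pi/4}M$ is not covered by the ball, but has an automorphism that does not preserve $M$.*

*Proof.* We deform the ball together with its real and imaginary slices. On $T^*\mathbb C^m$, with coordinates $(z,\xi)$, put
$$w=\sum z_j^2,\qquad P=\sum z_j\xi_j,\qquad L^2=\sum_{j<k}(z_j\xi_k-z_k\xi_j)^2 .$$
Let $a,b$ be holomorphic on $|w|<6$, real on the real axis, and uniformly close to $1$, with $a(0)=b(0)=1$. Put $V=(1-w)a/w$ and $W=(1+w)b/w$, and define
$$H=\frac{(1-w)^2}{w}P^2+VL^2,\qquad K=\frac{(1+w)^2}{w}P^2+WL^2 .$$
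Both are holomorphic across $w=0$, since $P^2+L^2=w\sum\xi_j^2$.

On $M=\mathbb B\cap\mathbb R^m$ write $w=\tanh^2\rho$. Then $H$ is dual to the complete metric
$$d\rho^2+\frac{\sinh^2\rho}{a(\tanh^2\rho)}\,g_{S^{m-1}}. \tag{8}$$
On $M'=iM$, the form $-K$ is dual to the metric given by the same formula, with $b(-w)$ in place of $a(w)$. The curvature of (8) is negative. It equals $-1+3a'(0)$ at the origin and tends to $-1$ at infinity.

*The tubes.* For $a=1$ we have the Klein model of $\mathbb H_1$; call its dual metric $H_0$. The tube $T^{\pi/3}\mathbb H_1$ embeds in $\mathbb C^m$ by $z=Z'/Z_0$. Here
$$(Z_0,Z')=x\cos s+i\dot x\sin s,\qquad|s|<\pi/3,$$
where $x$ is on the hyperboloid and $\dot x$ is a unit tangent vector. On this tube $1-w=Z_0^{-2}$ and $|Z_0|\ge x_0/2$, so $|w|\le5$. In an isometry invariant Hermitian metric the rotation fields have norm $O(x_0)$. Hence
$$H-H_0=(1-w)\,\frac{a-1}{w}\,L^2$$
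is uniformly small on the whole tube.

By homogeneity of $\mathbb H_1$ and continuous dependence in Hamilton's equations, the unit speed geodesics of $M$ continue holomorphically to $|\operatorname{Im}t|\le1$. The map $s\dot\gamma(0)\mapsto\gamma(is)$ is uniformly $C^2$-close to the unperturbed one. It therefore embeds a tube over $M$ of radius greater than $\pi/4$, and the complex structure it induces is adapted. Thus $R(M)>\pi/4$, and $T^{\pi/4}M$ is a domain $X\subset\mathbb C^m$.

The boundary of $X$ consists of the real unit sphere $\Sigma$, which is the limit set of the points with $x_0\to\infty$, and the connected real analytic hypersurface $S=\{u=\pi/4\}$. The radial leaves $t\mapsto(\tanh t)e$ are unperturbed, so $i\Sigma\subset S$. In the same way $M'$ gives a domain $X'$, with boundary $i\Sigma\cup S'$.

*A criterion for $X=X'$.* Suppose the Poisson bracket satisfies
$$\{H,K\}^2=64\big(HK(K-H)+\Lambda(H,K,L^2)\big), \tag{9}$$
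where $\Lambda$ is a real polynomial of degree at most one in each of $H$ and $K$. (Such relations define the classical Racah algebra of superintegrable systems, cf. [GVZ].) We claim that then $X=X'$. Every geodesic lies in a plane through the origin, so $X$ and $X'$ are the $O(m)$-orbits of the corresponding domains in $\mathbb C^2$. We may therefore assume $m=2$.

Along a unit speed geodesic of $M$, lifted to the cotangent bundle, $H=1$ and the angular momentum $L=z_1\xi_2-z_2\xi_1$ is a real constant. By (9), either $K$ is constant or $\ddot K=16K+\mathrm{const}$. So
$$K=k_0+k_+e^{4t}+k_-e^{-4t}$$
with real coefficients. Thus $H,K,L$ are also real when $\operatorname{Im}t=\pi/4$. By (2), the continued covector $\xi$ is then a real multiple of $i\partial v$, so $\operatorname{Im}\xi$ vanishes on $TS$. The same argument, with $K=-1$, applies to $S'$. So each point of $S$ or $S'$ carries a covector $\xi\ne0$ such that $\operatorname{Im}\xi$ is conormal and $H,K,L$ are real.

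Near $(e^{i\pi/4},0)$ use the coordinates $\rho,\theta$, where $z_1\pm iz_2=e^{\pm i\theta}\tanh\rho$. Write $\xi=p\,d\rho+L\,d\theta$ and $c=\cosh2\rho=(1+w)/(1-w)$. Then
$$H=p^2+VL^2,\qquad K=c^2H+EL^2,\qquad\text{where }E=W-c^2V. \tag{10}$$
Put $\eta=\operatorname{Im}\theta$. Both $S$ and $S'$ are $O(2)$-invariant, contain $\{|w|=1,\ \eta=0\}$, and are $C^2$-close to the sphere $|w|\cosh2\eta=1$. So their parts in $\{\eta>0\}$ are graphs of real analytic functions $\eta(\rho)$ over $\{|w|<1\}$ near $w=i$. Both functions tend to $0$ as $|w|\to1$.

On either graph $\operatorname{Im}(p\,d\rho)+L\,d\eta=0$. Hence $L\neq0$ and $\partial\eta/\partial\rho=ip/2L$. Taking imaginary parts in (10) gives $H/L^2=-\operatorname{Im}E/\operatorname{Im}c^2$. So both functions satisfy
$$4\Big(\frac{\partial\eta}{\partial\rho}\Big)^2=V+\frac{\operatorname{Im}E}{\operatorname{Im}c^2}.$$
They agree up to sign and an additive constant. Being positive with boundary value $0$, they are equal.

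In $O=\mathbb C^2\setminus(\Sigma\cup i\Sigma)$, the sets $S\cap O$ and $S'\cap O$ are closed, connected, real analytic hypersurfaces. They share an open piece, so they coincide. Both $X$ and $X'$ are the component of the origin in $O\setminus S$. This proves the claim.

*Solving (9).* Regard $E$ as a function of $c$. When $L^2=1$, (10) gives
$$\{H,K\}^2=64(c^2-1)(H-V)\big(cH+\tfrac12E'\big)^2 .$$
Let $\Pi(x,y)$ be a real cubic of the form $xy(y-x)$ plus terms of degree at most one in each variable. By homogeneity, (9) holds if
$$\Pi(x,c^2x+E)=(c^2-1)(x-V)\big(cx+\tfrac12E'\big)^2. \tag{11}$$
In other words, the lines $y=c^2x+E$ should be tangent to the curve $\Pi=0$, with third intersection point $(V,W)$.

For (b), take $\Pi=(xy+1)(y-x-2-4\epsilon)$ and $E=-2c$, with $\epsilon\neq0$ small. Then (11) holds with $a=1+\epsilon(1-w)$ and $b=1+\epsilon(1+w)$. As $b(-w)=a(w)$, multiplication by $i$ maps $M$ isometrically onto $M'$, and so maps $X$ onto $X'=X$. The domain $X$ is simply connected. If it were biholomorphic to the ball, then $\sigma$ would be conjugate to $z\mapsto\bar z$. Lemma 1 would then give $M=\mathbb H_1$, contradicting $a'(0)\ne0$.

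For (a), take
$$\Pi=(xy+1)(y-x-2)+\epsilon(x+y).$$
Substitute $x=s/c$ and $E=-2c\kappa$. Then $Q=(1-w^2)\,\Pi(x,c^2x+E)$ is the polynomial
$$Q=(s^2-2\kappa s+1)\big(4ws-2\kappa(1+w)^2-2(1-w^2)\big)+2\epsilon\big((1+w^2)s-\kappa(1+w)^2\big).$$
At $\epsilon=0$ and $s=\kappa=1$ we have $Q=Q_s=0$, $Q_\kappa=8$ and $Q_{ss}=-8$, for every $w$. For small real $\epsilon$, the implicit function theorem gives holomorphic functions $\kappa,s_0,\mu$ on $|w|\le6$, real on the real axis, with
$$Q=4(s-s_0)^2(ws-\mu).$$
The double root $x=s_0/c$ is the point where the line touches its envelope, so $E'=-2s_0$. Thus (11) holds with $V=\mu/(cw)$, that is, with
$$a=\frac{\mu}{1+w},\qquad b=\frac{\mu-2\kappa w}{1-w}.$$
These functions are holomorphic, because the simple root of $Q$ is $s=0$ when $w=-1$, and $s=2\kappa$ when $w=1$. Modulo $\epsilon^2$ one finds
$$\kappa=1+\frac{\epsilon w}2,\quad s_0=1+\epsilon\,\frac{1+2w-w^2}4,\quad a=1+\epsilon\,\frac{3w^2-w}4,\quad b=1-\epsilon\,\frac{3w^2+w}4 .$$
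Finally divide $a$ and $b$ by their common value $\mu(0)=1+O(\epsilon^2)$ at $w=0$. This only rescales $L^2$ in (9). Hence $X=X'$.

The curvatures of $M$ and $M'$ at their origins are $-1-\frac34\epsilon+O(\epsilon^2)$ and $-1+\frac34\epsilon+O(\epsilon^2)$. Both curvatures tend to $-1$ at infinity, so a homothety $M\to M'$ would be an isometry. For small $\epsilon\ne0$ it could not map origin to origin. Then $M'$ would have isometric point reflections at its origin and at a second point. Their composition translates the radial geodesic through these two points, so the scalar curvature would be periodic along that geodesic. But its value at the origin differs from its limit at infinity. So $M$ and $M'$ are not homothetic. ∎

## References

[AB] R. Aguilar, D. Burns, *On the algebraicization of certain Stein manifolds*, arXiv:math/0010287.

[AF] A. Andreotti, T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. **69** (1959), 713–717.

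[B] D. Burns, *On the uniqueness and characterization of Grauert tubes*, Lecture Notes in Pure and Appl. Math. **173** (1995), 119–133.

[BH] D. Burns, R. Hind, *Symplectic geometry and the uniqueness of Grauert tubes*, Geom. Funct. Anal. **11** (2001), 1–10.

[BHH] D. Burns, S. Halverscheid, R. Hind, *The geometry of Grauert tubes and complexification of symmetric spaces*, Duke Math. J. **118** (2003), 465–491.

[D] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. **15** (1982), 457–511.

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, New York, 1981.

[GS] V. Guillemin, M. B. Stenzel, *Grauert tubes and the homogeneous Monge–Ampère equation*, J. Differential Geom. **34** (1991), 561–570.

[GVZ] V. Genest, L. Vinet, A. Zhedanov, *Superintegrability in two dimensions and the Racah–Wilson algebra*, Lett. Math. Phys. **104** (2014), 931–952.

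[K1] S.-J. Kan, *On rigidity of Grauert tubes over homogeneous Riemannian manifolds*, J. Reine Angew. Math. **577** (2004), 213–233.

[K2] S.-J. Kan, *On rigidity of Grauert tubes*, arXiv:math/0310119.

[KM] S.-J. Kan, D. Ma, *On rigidity of Grauert tubes over locally symmetric spaces*, J. Reine Angew. Math. **524** (2000), 205–225.

[L1] L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France **109** (1981), 427–474.

[L2] L. Lempert, *Elliptic and hyperbolic tubes*, in Several Complex Variables, Math. Notes **38**, Princeton Univ. Press, 1993, 440–456.

[LSz1] L. Lempert, R. Szőke, *Global solutions of the homogeneous complex Monge–Ampère equation and complex structures on the tangent bundle of Riemannian manifolds*, Math. Ann. **290** (1991), 689–712.

[LSz2] L. Lempert, R. Szőke, *A new look at adapted complex structures*, Bull. London Math. Soc. **44** (2012), 367–374.

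[P] S. Pinchuk, *The scaling method and holomorphic mappings*, Proc. Sympos. Pure Math. **52**, Part 1 (1991), 151–161.

[Ri] R. Richberg, *Stetige streng pseudokonvexe Funktionen*, Math. Ann. **175** (1968), 257–286.

[Ro] J.-P. Rosay, *Poletsky theory of disks on holomorphic manifolds*, Indiana Univ. Math. J. **52** (2003), 157–169.

[Si] N. Sibony, *A class of hyperbolic manifolds*, Ann. of Math. Stud. **100** (1981), 357–372.

[Sz1] R. Szőke, *Complex structures on tangent bundles of Riemannian manifolds*, Math. Ann. **291** (1991), 409–428.

[Sz2] R. Szőke, *Automorphisms of certain Stein manifolds*, Math. Z. **219** (1995), 357–385.
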